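\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the convergence rates in total variation of the
Euler-Maruyama scheme with measurable drift and additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the time-randomized Euler-Maruyama scheme for a stochastic
differential equation with additive noise and bounded measurable drift.
Bencheikh and Jourdain showed that it converges in total variation with order
$1/2$, and with order $1$ up to a logarithm when the divergence of the drift is
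in $L^\rho$ with $\rho\ge d$ or, for $d=1$, is a finite measure. We give a short
proof of these results, with the same hypotheses and the same bounds. We regard
the law of the scheme as a step function of time and insert it in the mild
equation of the diffusion. No regularity estimate on the law of the diffusion is
then needed, either in time or in space.
\end{abstract}

\section{Introduction}

Discontinuous drifts arise whenever the trend of a diffusion switches with its
state, for instance under a bang-bang control. The basic model is
\begin{equation}\label{sde}
X_t=X_0+W_t+\int_0^t b(s,X_s)\,ds,\qquad t\in[0,T],
\end{equation}
where $W$ is a Brownian motion in $\R^d$, $X_0$ is independent of $W$ and has an
arbitrary law $m$, and $b:[0,T]\times\R^d\to\R^d$ is measurable with coordinates
bounded by $B<+\infty$. By Veretennikov \cite{Ver}, this equation has a unique
strong solution. For a time-step $h\in(0,T]$, its randomized Euler-Maruyama
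scheme is
\begin{equation}\label{euler}
X^h_0=X_0,\qquad
X^h_{(j+1)h}=X^h_{jh}+W_{(j+1)h}-W_{jh}+h\,b(\delta_j,X^h_{jh}),
\quad 0\le j<\lfloor T/h\rfloor .
\end{equation}
Here $\delta_j$ is uniform on $[jh,(j+1)h]$, and $X_0,W,\delta_0,\delta_1,\dots$
are independent. We write $\mu_t$ for the law of $X_t$ and $\mu^h_{kh}$ for that
of $X^h_{kh}$.

For the strong error, Dareiotis, Gerencs\'er and L\^e \cite{DGL} obtain every
order below $1/2$ when the drift is bounded, measurable and time-homogeneous.
Such bounds do not control the total variation distance.

For the weak error, Bencheikh and Jourdain \cite{BJ} prove the three estimates
stated in Section \ref{main}. They expand both laws around the heat kernel and
conclude by Gronwall's lemma. Jourdain and Menozzi extend this method to
$L^q-L^\rho$ drifts, with pointwise bounds on the densities \cite{JM1}, and to
stable noises and other norms \cite{JM2}. In the Lebesgue setting, both papers
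split the error into six terms, one of which contains a time increment of a
density. Hao, L\^e and Ling \cite{HLL} reach the order $1/2$ for kinetic
equations through a weighted quadrature estimate, and Hao and Wu \cite{HW} treat
stable noises by two applications of the It\^o-Tanaka trick. For
$\alpha$-H\"older drifts and test functions, Holland \cite{Hol} gets every order
below $(1+\alpha)/2$ from Schauder estimates and stochastic sewing. For the order
$1$ under a condition on the divergence, we know of no proof other than that of
\cite{BJ}.

Much of that proof is spent on the regularity of $\mu_t$. Each of the three
estimates uses its own modulus of continuity for $t\mapsto\mu_t$
\cite[Lemmas 3.1, 4.7 and 4.8]{BJ}. The order $1$ also uses $W^{1,1}$ bounds on
$\mu_t$, which come from fixed-point arguments in three Banach spaces and a
restart at a positive time \cite[Section 4.1]{BJ}. The present paper removes all
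these steps by means of two observations.
\begin{itemize}
\item We compare $\mu_t$, at \emph{every} time $t$, with the law $q_t$ of the
scheme at the last grid point. Up to a Taylor remainder, the step function $q$
solves the same mild equation as $\mu$, except that the times in the heat kernel
are rounded. Hence the only time increments to estimate are those of the heat
kernel.
\item The rounding error involves $q$ and not $\mu$, so spatial regularity is
needed only for $q$. After one step, $q_t$ is a Gaussian convolution. Its
$W^{1,1}$ norm is thus known to be finite, and Gronwall's lemma bounds it
directly.
\end{itemize}

We keep from \cite{BJ} the expansion around the heat kernel, the Taylor expansion
in the drift and the product estimate of Lemma \ref{product}. All three are proved
below. Regularity estimates on the density of the scheme, of H\"older type,
already appear in \cite{JM1}. Extending a discrete semigroup as a step function
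is a familiar device for parabolic equations, see for instance Kruse \cite{Kru}.

Section \ref{main} states the results and derives the mild equations. Section
\ref{half} gives a general error bound and deduces the order $1/2$. Section
\ref{one} deduces the order $1$ from the same bound. Two elementary lemmas are
left to the appendix.

\subsection*{Notation}
\begin{itemize}
\item $\|\nu\|=\sup_{|\varphi|\le1}\int\varphi\,d\nu$ is the total variation norm.
We identify a measure with its density when it has one, so that $\|\cdot\|$ is
also the $L^1$ norm. For vectors and tensors we add the norms of the entries, and
$\|u\|_{W^{1,1}}=\|u\|+\|\nabla u\|$.
\item $b_s=b(s,\cdot)$. The convolution of two vectors is the sum of the
convolutions of their coordinates. For a Schwartz function $g$ and a finite
signed measure $\nu$, we thus have
\begin{equation}\label{young}
\|\nabla g*(b_s\nu)\|\le B\,\|\nabla g\|\,\|\nu\|.
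\end{equation}
\item $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$ for $t>0$, and $G_0$ is the Dirac
mass at $0$. By scaling and the equation $\partial_tG_t=\frac12\Delta G_t$,
\begin{equation}\label{heat}
\|\nabla^nG_t\|\le Ct^{-n/2},\qquad
\|\partial_t\nabla^nG_t\|\le Ct^{-1-n/2},\qquad t>0,\quad 0\le n\le3.
\end{equation}
\item For $t>0$ and $f\ge0$ measurable, we set (with $\tau_0=0$)
\[
\tau_t=h\lfloor t/h\rfloor,\qquad \omega(t)=1\wedge\frac ht,\qquad
\Omega(t)=\int_0^t\omega(s)\,ds,\qquad If(t)=\int_0^t\frac{f(s)}{\sqrt{t-s}}\,ds.
\]
Note that $\Omega(kh)=(1+\ln k)h$ for $k\ge1$. The operator $I$ maps
$t\mapsto t^{-1/2}$ to the constant $\pi$, so Fubini's theorem gives
$I(If)(t)=\pi\int_0^tf(s)\,ds$.
\item $C$ is a finite constant which may change from line to line. It depends
only on $d,B,T$ and, when (H) below is assumed, on the exponent and the supremum
in (H). It never depends on $h$, $k$ or $m$.
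\end{itemize}

\section{Main results}\label{main}

The following three statements are Theorem 2.1, Theorem 2.3 and Proposition 2.5
of \cite{BJ}. They hold for all $h\in(0,T]$ and all integers $1\le k\le T/h$. For
$k=0$ the error is zero.

\begin{thm}\label{thmhalf}
If $b$ is measurable and bounded, then $\|\mu_{kh}-\mu^h_{kh}\|\le C\sqrt h$.
\end{thm}

The rate improves under the following hypothesis, in which derivatives are taken
in the sense of distributions:
\begin{equation}\tag{H}
\sup_{t\in[0,T]}\|\nabla\cdot b_t\|_{L^\rho}<+\infty\ \text{ for some }
\rho\in[d,+\infty],\qquad\text{or}\qquad
d=1\ \text{ and }\sup_{t\in[0,T]}\|\partial_xb_t\|<+\infty .
\end{equation}

\begin{thm}\label{thmone}
If $b$ is measurable, bounded and satisfies {\rm(H)}, then
\[
\|\mu_{kh}-\mu^h_{kh}\|\le\frac{C}{\sqrt{kh}}\,(1+\ln k)\,h.
\]
\end{thm}

A regular initial law removes the singularity at small times.

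\begin{prop}\label{propm}
If in addition $m\in W^{1,1}(\R^d)$, then
$\|\mu_{kh}-\mu^h_{kh}\|\le C\|m\|_{W^{1,1}}(1+\ln k)\,h$.
\end{prop}

\begin{remark}
The total variation distance is invariant under bimeasurable bijections. The
extensions given in \cite{BJ} to a constant invertible diffusion matrix and, by
the Lamperti transform, to one-dimensional equations therefore follow as they do
there.
\end{remark}

\subsection{Mild equations for the diffusion and the scheme}

For $t\in[0,T]$, let
\[
q_t=\mu^h_{\tau_t}.
\]
This is a step function of $t$. It is not the law of the usual continuous
interpolation of the scheme.

\begin{prop}\label{mild}
For all $t\in(0,T]$,
\begin{align}
\mu_t&=G_t*m-\int_0^t\nabla G_{t-s}*(b_s\mu_s)\,ds,\label{mildmu}\\
q_t&=G_{\tau_t}*m-\int_0^{\tau_t}\nabla G_{\tau_t-\tau_s}*(b_sq_s)\,ds+R_t,
\label{mildq}
\end{align}
where $\|R_t\|\le C\,\Omega(t)$ and $\|\nabla R_t\|\le C\sqrt h$.
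\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(\R^d)$, It\^o's formula for
$s\mapsto(G_{t-s}*\varphi)(X_s)$ gives
\[
\E[\varphi(X_t)]=\E[(G_t*\varphi)(X_0)]
+\int_0^t\E\big[b_s(X_s)\cdot(\nabla G_{t-s}*\varphi)(X_s)\big]\,ds.
\]
As $G_t$ is even and $\nabla G_{t-s}$ is odd, this is \eqref{mildmu} tested
against $\varphi$. Fubini's theorem applies by \eqref{heat}.

For $t<h$, \eqref{mildq} holds with $R_t=0$. Suppose that $\tau_t=kh$ with
$k\ge1$, and set $Z_j=X^h_{jh}+W_{kh}-W_{jh}$ for $0\le j\le k$. Then $Z_0$ has
law $G_{kh}*m$ and $Z_k$ has law $q_t$. For $j<k$, we have $Z_{j+1}=Z_j+h\beta_j$
with $\beta_j=b(\delta_j,X^h_{jh})$, and $W_{kh}-W_{jh}$ is independent of
$(X^h_{jh},\beta_j)$. The density of $Z_{j+1}$ minus that of $Z_j$ is therefore
\[
\E\big[G_{(k-j)h}(x-X^h_{jh}-h\beta_j)-G_{(k-j)h}(x-X^h_{jh})\big]
=-h\,\E\big[\beta_j\cdot\nabla G_{(k-j)h}(x-X^h_{jh})\big]+r_j(x),
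\]
where, by Taylor's formula,
\[
r_j(x)=h^2\int_0^1(1-\theta)\,
\E\big[\beta_j\cdot\nabla^2G_{(k-j)h}(x-X^h_{jh}-\theta h\beta_j)\,\beta_j\big]
\,d\theta .
\]
Since $\delta_j$ is uniform and independent of $X^h_{jh}$,
\[
h\,\E\big[\beta_j\cdot\nabla G_{(k-j)h}(x-X^h_{jh})\big]
=\int_{jh}^{(j+1)h}\nabla G_{\tau_t-\tau_s}*(b_sq_s)(x)\,ds.
\]
Summing over $j$ gives \eqref{mildq} with $R_t=\sum_{j<k}r_j$. By \eqref{heat},
\[
\|R_t\|\le C\sum_{i=1}^k\frac{h^2}{ih}\le C(1+\ln k)h\le C\,\Omega(t),\qquad
\|\nabla R_t\|\le C\sum_{i=1}^k\frac{h^2}{(ih)^{3/2}}\le C\sqrt h.\qedhere
\]
\end{proof}

\section{Proof of the convergence rate for a bounded measurable drift}\label{half}

The heat kernels in \eqref{mildmu} and \eqref{mildq} differ by
\[
K_{t,s}=G_{t-s}-\mathbf 1_{\{s<\tau_t\}}\,G_{\tau_t-\tau_s},\qquad 0\le s<t\le T.
\]

\begin{lem}\label{kernel}
For $n\in\{0,1\}$, we have $\|\nabla^nK_{t,s}\|\le C\,\omega(t-s)\,(t-s)^{-n/2}$.
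\end{lem}

\begin{proof}
If $s\ge\tau_t$, then $\omega(t-s)=1$ and the claim is \eqref{heat}. If
$s<\tau_t$, then $\tau_t-\tau_s$ is at least $h$ and differs from $t-s$ by at
most $h$, so that
\begin{equation}\label{round}
\tau_t-\tau_s\ge(t-s)/2 .
\end{equation}
The two estimates in \eqref{heat} then bound $\|\nabla^nK_{t,s}\|$ by
$C(t-s)^{-n/2}$ and by $Ch(t-s)^{-1-n/2}$ respectively.
\end{proof}

We measure the effect of the rounding on the initial term and on the drift term
by
\[
a(t)=\|(G_t-G_{\tau_t})*m\|,\qquad D(t)=\int_0^t\|\nabla K_{t,s}*(b_sq_s)\|\,ds .
\]
Since $a(t)\le2$ for $t<h$ and $a(t)\le\|K_{t,0}\|$ for $t\ge h$, we have
\begin{equation}\label{abound}
a\le C\omega .
\end{equation}
All three results of Section \ref{main} will be read off the next inequality.

\begin{prop}\label{error}
For $1\le k\le T/h$, we have
$\|\mu_{kh}-\mu^h_{kh}\|\le C\,(\Omega+Ia+D+ID)(kh)$.
\end{prop}

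\begin{proof}
Subtracting \eqref{mildq} from \eqref{mildmu}, we get for every $t\in(0,T]$
\[
\mu_t-q_t=(G_t-G_{\tau_t})*m-\int_0^t\nabla K_{t,s}*(b_sq_s)\,ds-R_t
-\int_0^t\nabla G_{t-s}*\big(b_s(\mu_s-q_s)\big)\,ds .
\]
The function $f(t)=\|\mu_t-q_t\|$ is bounded by $2$, and it is measurable as a
supremum over countably many test functions. By \eqref{young} and \eqref{heat},
it satisfies $f\le a+D+C\Omega+C\,If$. Lemma \ref{gronwall} gives
\[
f\le a+D+C\Omega+C\,I(a+D+\Omega).
\]
It remains to note that $a(kh)=0$, and that $I\Omega\le2\sqrt T\,\Omega$ because
$\Omega$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhalf}]
By \eqref{young} and Lemma \ref{kernel},
\[
D(t)\le C\int_0^\infty\frac{\omega(r)}{\sqrt r}\,dr=4C\sqrt h ,
\]
and hence also $ID\le C\sqrt h$. By \eqref{abound} and Lemma \ref{omega},
$\Omega+Ia\le C\sqrt h$. Proposition \ref{error} concludes the proof.
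\end{proof}

\section{Proof of the convergence rate under the assumption on the divergence}
\label{one}

In this section we assume (H). The only regularity estimate we need concerns the
scheme.

\begin{prop}\label{grad}
For $t\in[h,T]$, we have $\|q_t\|_{W^{1,1}}\le C/\sqrt t$. If
$m\in W^{1,1}(\R^d)$, then $\|q_t\|_{W^{1,1}}\le C\|m\|_{W^{1,1}}$ for all
$t\in[0,T]$.
\end{prop}

\subsection{Proof of Proposition \ref{grad}}

Hypothesis (H) serves to move the derivative in \eqref{young} from the first
factor to the second.

\begin{lem}\label{product}
For every Schwartz function $g$, every $u\in W^{1,1}(\R^d)$ and every
$s\in[0,T]$,
\[
\|\nabla g*(b_su)\|\le C\,\|g\|\,\|u\|_{W^{1,1}} .
\]
\end{lem}

\begin{proof}
Both sides are continuous in $u\in W^{1,1}$, so we may take $u\in C^\infty_c$.
Then $\nabla g*(b_su)=g*(b_s\cdot\nabla u+u\,\nabla\cdot b_s)$ and
$\|b_s\cdot\nabla u\|\le B\|\nabla u\|$. According to the case in (H),
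$\|u\,\nabla\cdot b_s\|$ is at most
$\|u\|_{L^{\rho'}}\|\nabla\cdot b_s\|_{L^\rho}$, where $1/\rho+1/\rho'=1$, or at
most $\|u\|_{L^\infty}\|\partial_xb_s\|$. Since $\rho'\le d/(d-1)$, we conclude
by Sobolev's inequality $\|u\|_{L^p}\le C\|u\|_{W^{1,1}}$. It holds for
$1\le p\le d/(d-1)$, including $p=\infty$ when $d=1$
\cite[Theorem 8.8 and Corollary 9.10]{Bre}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
Let $f(t)=\|q_t\|_{W^{1,1}}$ for $t\ge h$ and $f(t)=0$ for $t<h$. For $t\ge h$,
\eqref{euler} shows that $q_t$ is the convolution of $G_h$ with a probability
measure. So $f$ is a step function bounded by $1+\|\nabla G_h\|$.

For $t\ge h$, apply $\partial_{x_i}$ to \eqref{mildq}, in which every heat kernel
has a time parameter at least $h$. By \eqref{young} and \eqref{heat}, the times
$s<h$ contribute at most $Ch/\tau_t\le C$ to the norm of the integral. For
$h\le s<\tau_t$, Lemma \ref{product} with $g=\partial_{x_i}G_{\tau_t-\tau_s}$ and
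\eqref{round} bound the norm of the integrand by $Cf(s)/\sqrt{t-s}$. Since
$\|q_t\|+\|\nabla R_t\|\le C$, we obtain
\[
f(t)\le\|\nabla(G_{\tau_t}*m)\|+C+C\,If(t),\qquad t\in[h,T].
\]
As $\tau_t\ge t/2$, the first two terms add up to at most $C/\sqrt t$. Thus
$f(t)\le C/\sqrt t+C\,If(t)$ on $(0,T]$, and Lemma \ref{gronwall} gives
$f(t)\le C/\sqrt t+C\le C/\sqrt t$.

If $m\in W^{1,1}$, the same two terms add up to at most
$\|\nabla m\|+C\le C\|m\|_{W^{1,1}}$, and Lemma \ref{gronwall} gives
$f\le C\|m\|_{W^{1,1}}$. For $t<h$ we have $q_t=m$.
\end{proof}

\subsection{Proof of Theorem \ref{thmone}}

In the integral defining $D(t)$, we use \eqref{young} for $s<h$, and Lemma
\ref{product} with Proposition \ref{grad} for $s\ge h$. By Lemma \ref{kernel},
\[
D(t)\le C\int_0^{h\wedge t}\frac{ds}{\sqrt{t-s}}
+C\int_{h\wedge t}^t\frac{\omega(t-s)}{\sqrt s}\,ds\le C\,I\omega(t).
\]
Indeed, each integral is at most $I\omega(t)$: the first because $\omega=1$ on
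$(0,h]$, the second by the change of variable $s\mapsto t-s$. It follows that
$ID\le C\,I(I\omega)=C\pi\Omega$. Moreover $Ia\le C\,I\omega$ by \eqref{abound}.
Proposition \ref{error} and Lemma \ref{omega} now give
\[
\|\mu_{kh}-\mu^h_{kh}\|\le C\,(\Omega+I\omega)(kh)
\le C\,\frac{\Omega(kh)}{\sqrt{kh}}=\frac{C}{\sqrt{kh}}\,(1+\ln k)\,h,
\]
which is the claim. \qed

\subsection{Proof of Proposition \ref{propm}}

Let $M=\|m\|_{W^{1,1}}\ge1$. Lemma \ref{product}, Proposition \ref{grad} and
Lemma \ref{kernel} give $D(t)\le CM\int_0^t\omega(t-s)\,ds=CM\,\Omega(t)$, and
hence also $ID\le CM\,\Omega$. Next,
$\partial_r(G_r*m)=\frac12\nabla G_r*\nabla m$ for $r>0$, and $G_r*m\to m$ in
$L^1$ as $r\to0$. Therefore
\[
a(t)\le CM\int_{\tau_t}^t\frac{dr}{\sqrt r}
=2CM\,\frac{t-\tau_t}{\sqrt t+\sqrt{\tau_t}}\le\frac{2CMh}{\sqrt t},
\]
so that $Ia\le CMh\le CM\,\Omega(kh)$. By Proposition \ref{error}, the error is
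at most $CM\,\Omega(kh)=CM(1+\ln k)h$. \qed

\appendix
\section{Appendix}

\begin{lem}\label{omega}
For $t>0$, we have $I\omega(t)\le2\,\Omega(t)/\sqrt t\le4\sqrt h$.
\end{lem}

\begin{proof}
On $(0,t)$, the function $\psi(s)=(t-s)^{-1/2}-2/\sqrt t$ has integral zero and
has the sign of $s-3t/4$. As $\omega$ is non-increasing,
\[
I\omega(t)-\frac{2\,\Omega(t)}{\sqrt t}
=\int_0^t\big(\omega(s)-\omega(3t/4)\big)\psi(s)\,ds\le0 .
\]
The second inequality follows from $\omega(s)\le\sqrt{h/s}$.
\end{proof}

The last lemma is a case of the singular Gronwall inequality of Henry
\cite[Lemma 7.1.1]{Hen}.

\begin{lem}\label{gronwall}
Let $f$ and $\alpha$ be non-negative measurable functions on $(0,T]$, with $f$
bounded, and let $L\ge0$. If $f\le\alpha+L\,If$, then $f\le\alpha+L'\,I\alpha$,
where $L'$ depends only on $L$ and $T$.
\end{lem}

\begin{proof}
Let $F(t)=\int_0^tf$ and $A(t)=\int_0^t\alpha$. Iterating the hypothesis once
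gives
\[
f\le\alpha+L\,I\alpha+\pi L^2F .
\]
Since $\int_0^tI\alpha\le2\sqrt TA(t)$, integration yields
$F(t)\le(1+2L\sqrt T)A(t)+\pi L^2\int_0^tF$. As $A$ is non-decreasing, the usual
Gronwall lemma gives $F\le(1+2L\sqrt T)\,e^{\pi L^2T}A$. We insert this in the
display and use $A\le\sqrt T\,I\alpha$.
\end{proof}

\end{document}
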